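\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{On the monotonicity of unimodal ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lovejoy conjectured that the rank counts of four types of unimodal sequences decrease as the rank grows. Bringmann and Kim proved this for fixed ranks and sufficiently large weight. We decide the inequality between consecutive ranks for every rank and every weight, and list all exceptions for each of the four types. The main step is to show that the differences of consecutive rank counts cannot decrease when the rank and the weight are both raised by one.
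\end{abstract}

\maketitle

\section{Introduction and statement of results}

A unimodal sequence of weight $n$ is a sequence of positive integers
\begin{equation}\label{seq}
a_1\le a_2\le\cdots\le a_r\le\overline{c}\ge b_1\ge b_2\ge\cdots\ge b_s
\end{equation}
with sum $n$ and a marked peak $\overline c$. Its rank is $s-r$, and $u(m,n)$ counts the sequences of weight $n$ and rank $m$. Guided by partial theta identities of Ramanujan's type, Kim and Lovejoy \cite{KL1,KL2} studied $u(m,n)$ and three companions $w(m,n)$, $v(m,n)$, and $\nu(m,n)$, which we recall in Section 2. All four functions are even in $m$ and vanish for $|m|\ge n\ge1$. Kim and Lovejoy conjectured that they decrease in $m\ge0$ once $n$ is large. Using Wright's Circle Method, Bringmann and Kim \cite[Theorem 1.1]{BK} showed that for $f\in\{u,w,v,\nu\}$ and fixed integers $m>j\ge0$,
\begin{equation}\label{BKineq}
f(j,n)>f(m,n)
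\end{equation}
for all sufficiently large $n$. Their threshold depends on $j$ and $m$ and is not specified.

Later, Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} proved logistic limit laws for the ranks counted by $u$ and $v$. They also conjectured that $u(m,n)$ is strictly log-concave in $m$ for $n\ge37$ and $|m|\le n-23$, which would give \eqref{BKineq} for $u$ in that range. Monotonicity at every weight is known for the rank of strongly unimodal sequences (Zang \cite{Zang}), for strongly concave compositions, and, apart from the comparison of the ranks $0$ and $1$, for concave compositions (Zhou \cite{Zhou2}). Ji and Zang \cite{JZ} proved unimodality of the partition crank for $n\ge44$ and $|m|<n$. Inequalities between ranks that differ by two follow from general results in \cite{QZ,Zhou1}. For the four functions of Kim and Lovejoy, however, we know of no earlier version of \eqref{BKineq} that is explicit or uniform in the rank.

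In this paper we determine the sign of
\[
d_f(m,n):=f(m,n)-f(m+1,n)
\]
in all cases.

\begin{theorem}\label{main}
Let $f\in\{u,w,v,\nu\}$, let $0\le m<n$, and put $k:=n-m$. Then
\[
f(m,n)>f(m+1,n),
\]
with precisely the following exceptions.
\[
\begin{array}{c|c|c|c}
f&k&f(m,n)<f(m+1,n)&f(m,n)=f(m+1,n)\\ \hline
u&2&&\text{all }m\\
&4&m=0&m=1\\
&6,10&m=0&\\
&8&&m=0\\ \hline
w&1&&\text{all }m\\
&3,5&\text{all }m&\\
&7&m\le2&m\ge3\\
&9&m\le1&2\le m\le4\\
&11&m\le2&\\
&13&m\le1&\\
&15&m=0&m=1\\
&17,19,21,23&m=0&\\ \hline
v&2&&\text{all }m\\
&3,4,5,6,8&&m=0\\ \hline
\nu&2,4,6&\text{all }m&\\
&8&m\le1&m\ge2\\
&10&m=0&m=1\\
&12,14,16,18,20,22&m=0&
\end{array}
\]
\end{theorem}

The theorem of Bringmann and Kim thus takes the following sharp form.

\begin{corollary}\label{cor}
Let $k_u:=11$, $k_w:=24$, $k_v:=9$, and $k_\nu:=23$. For all integers $m>j\ge0$, inequality \eqref{BKineq} holds whenever $n\ge j+k_f$. None of the four constants can be lowered.
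\end{corollary}

The uniformity in the rank comes from a second inequality, which has no exceptions.

\begin{theorem}\label{diag}
For $f\in\{u,w,v,\nu\}$, $m\ge0$, and $n\ge1$, we have
\[
d_f(m+1,n+1)\ge d_f(m,n).
\]
Equality holds if $n\le2m$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[(i)] The sequence $(v(m,n))_{m\in\Z}$ is unimodal for every $n$, and $(u(m,n))_{m\in\Z}$ is unimodal exactly when $n\notin\{4,6,10\}$.
\item[(ii)] For $w$ and $\nu$, monotonicity fails near the largest rank for every $n\ge3$. This cannot be seen from asymptotics at a fixed rank.
\item[(iii)] Theorem \ref{main} gives the monotonicity predicted by the log-concavity conjecture of \cite{BJM}, in a larger range. We do not prove log-concavity itself.
\end{enumerate}
\end{remarks}

The proofs use formal power series only. As observed in \cite[Section 3]{Zhou1}, multiplication by $1+x$ makes the coefficients of $1/((1-\zeta x)(1-\zeta^{-1}x))$ unimodal in $\zeta$. A product of such factors, with variables $x_1,\dots,x_c$, stays unimodal after multiplication by all of the $1-x_{j-1}x_j$, and the Clebsch--Gordan rule gives a recursion with non-negative coefficients for the result. Inserting the variables in one order proves Theorem \ref{diag} and reduces Theorem \ref{main} to $m=0$. The opposite order handles $m=0$. The only numerical input is a list of values with $n\le36$, which we display.

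The paper is arranged as follows. Section 2 describes the four generating functions. Section 3 contains the recursion and some elementary coefficient inequalities. In Section 4 we express the generating functions through finite products, and in Section 5 we prove Theorem \ref{diag} and deduce Corollary \ref{cor} from Theorem \ref{main}. Sections 6--9 prove Theorem \ref{main} for $u$, $w$, $v$, and $\nu$ in turn.

\section{The four generating functions}

We write $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. The formulas \eqref{U}--\eqref{Nu} are due to Kim and Lovejoy \cite{KL1,KL2}; see also \cite[Section 2]{BK}.

\subsection{Unimodal sequences}
Sorting the sequences \eqref{seq} by their peak gives
\begin{equation}\label{U}
U:=\sum_{m,n}u(m,n)\zeta^mq^n=\sum_{c\ge0}q^c\,\Pi_c,\qquad\text{where}\quad\Pi_c:=\frac1{(\zeta q)_c(\zeta^{-1}q)_c}.
\end{equation}

\subsection{Unimodal sequences with double peak}
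Replacing $\overline c$ by $\overline c\ \overline c$ in \eqref{seq} defines $w(m,n)$. Here
\begin{equation}\label{W}
W:=\sum_{m,n}w(m,n)\zeta^mq^n=\sum_{c\ge0}q^{2c}\,\Pi_c.
\end{equation}

\subsection{Durfee unimodal sequences}
The function $v(m,n)$ counts those sequences \eqref{seq} in which every $b_j$ is at most $c-t$, where $t$ is the size of the Durfee square of the partition formed by the $a_j$. One has
\begin{equation}\label{V}
V:=\sum_{m,n}v(m,n)\zeta^mq^n=\sum_{c\ge0}q^c\left(q^{c+1}\right)_c\Pi_c.
\end{equation}

\subsection{Odd-even unimodal sequences}
For $\nu(m,n)$ the peak is odd, the $a_j$ form a partition with no repeated even part, and the $b_j$ form an overpartition into odd parts in which $c$ is not overlined. The rank is now the number of non-overlined $b_j$ minus the number of odd $a_j$, and
\begin{equation}\label{Nu}
\mathcal V:=\sum_{m,n}\nu(m,n)\zeta^mq^n=\sum_{c\ge1}\frac{(-q)_{2c-2}\,q^{2c-1}}{(\zeta q;q^2)_c(\zeta^{-1}q;q^2)_c}.
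\end{equation}

\begin{remark}
The numerical values in Sections 6--9 can be read off from the expansions of \eqref{U}--\eqref{Nu} up to $q^{36}$. For a check by hand it is quicker to take residues in $\zeta$ in the partial theta identities recalled in \cite[Sections 1 and 2]{BK}. With $e(i,j):=\binom i2+\binom j2+2ij$, this gives for $m\ge0$
\begin{align*}
\sum_{n\ge1}d_u(m,n)q^n&=\frac1{(q)_\infty^2}\sum_{i,j\ge1}(-1)^{i+j}q^{e(i,j)+i(m-1)}(1-q^i)^2,\\
\sum_{n\ge1}d_w(m,n)q^n&=\frac1{(q)_\infty^2}\sum_{i,j\ge1}(-1)^{i+j}q^{e(i,j)+im}(1-q^i)^2(1-q^j),\\
\sum_{n\ge1}d_\nu(m,n)q^n&=\frac1{(q)_\infty(q^2;q^2)_\infty}\sum_{i\ge0,\,j\ge1}(-1)^{i+j-1}q^{i(i+1)+\binom j2+(2i+1)(j+m)}\frac{1-q^{2i+1}}{1+q^{2i+1}}.
\end{align*}
These formulas play no other role.
\end{remark}

\section{Preliminaries and some coefficient inequalities}

\subsection{Symmetric series}
Call $A\in\Z[\zeta,\zeta^{-1}][[q]]$ \emph{symmetric} if it is invariant under $\zeta\mapsto\zeta^{-1}$. For $m\ge0$, let $\br A_m\in\Z[[q]]$ be the coefficient of $\zeta^m$ in $A$ minus that of $\zeta^{m+1}$. With $\chi_m:=\sum_{|j|\le m}\zeta^j$, we have $A=\sum_{m\ge0}\br A_m\chi_m$. Put $y:=\zeta+\zeta^{-1}$. Comparing coefficients gives
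\begin{equation}\label{ymult}
\br{yA}_0=\br A_1-\br A_0,\qquad\br{(y^2-1)A}_0=\br A_2-\br A_1+\br A_0.
\end{equation}

Let $x$ be a positive power of $q$. The \emph{$x$-coordinates} of $A$ are the series
\[
g_0:=\br A_0,\qquad g_h:=\br A_h-x\br A_{h-1}\quad(h\ge1),
\]
so that $\br A_m=\sum_{h=0}^mx^{m-h}g_h$. For example,
\[
H(x):=\frac{1+x}{(1-\zeta x)(1-\zeta^{-1}x)}=\sum_{m\ge0}\chi_mx^m
\]
has $x$-coordinates $1,0,0,\dots$.

\begin{lemma}\label{transfer}
Let $a$ and $b$ be positive powers of $q$, let $A$ be symmetric with $a$-coordinates $g_h$, and put $\sigma_h:=\sum_{i>h}b^{i-h}g_i$. Then the $b$-coordinates of $(1-ab)H(b)A$ are $g_0'=g_0+\sigma_0$ and, for $h\ge1$,
\begin{align}
g_h'&=(1+b)\left(\sum_{i=0}^ha^{h-i}g_i+\sigma_h\right)\label{tr1}\\
&=g_h+a(1+b)\br A_{h-1}+\sigma_{h-1}+\sigma_h.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
The Clebsch--Gordan rule $\chi_\ell\chi_j=\sum_{m=|\ell-j|}^{\ell+j}\chi_m$ gives
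\[
\br{\chi_\ell H(b)}_m=\sum_{j=|\ell-m|}^{\ell+m}b^j.
\]
So the $b$-coordinate of index $h$ of $\chi_\ell H(b)$ is $b^\ell$ for $h=0$, is $(1+b)b^{\ell-h}$ for $1\le h\le\ell$, and vanishes for $h>\ell$. Now $A=\sum_{i\ge0}g_i\sum_{\ell\ge i}a^{\ell-i}\chi_\ell$, and
\[
(1-ab)\sum_{\ell\ge\max(i,h)}a^{\ell-i}b^{\ell-h}=\begin{cases}a^{h-i}&\text{if }i\le h,\\ b^{i-h}&\text{if }i>h.\end{cases}
\]
This proves the formula for $g_0'$ and \eqref{tr1}. For \eqref{tr2}, note that the sum over $i$ in \eqref{tr1} equals $g_h+a\br A_{h-1}$ and that $b(g_h+\sigma_h)=\sigma_{h-1}$.
\end{proof}

\subsection{Inequalities between power series}
For $A,B\in\Z[[q]]$, we write $A\ge B$ if $A-B$ has non-negative coefficients. An eventually periodic series is sometimes given by its list of coefficients, with a bar over the period. Thus $(1,0,\overline{2,3})=1+2q^2+3q^3+2q^4+3q^5+\cdots$.

If $x_1,\dots,x_r$ are positive powers of $q$, then
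\begin{equation}\label{cover}
\frac{1-x_1-\dots-x_r}{(1-x_1)\cdots(1-x_r)}\le1,
\end{equation}
because every non-constant monomial in the $x_j$ is divisible by one of them.

We also need a second relation. Put
\[
\kappa:=1-q+q^2,
\]
and write $A\succeq B$ if $\kappa A\ge\kappa B$. Thus $A\succeq0$ means that the constant term of $A$ is non-negative and that no coefficient exceeds the sum of its two neighbors. Both relations are preserved under addition and under multiplication by series $\ge0$. Since $\kappa(1+q)=1+q^3$ and $\kappa(1+q+q^2)=1+q^2+q^4$, we have
\begin{equation}\label{string}
1+q+\dots+q^j\succeq0\qquad(j\ge1).
\end{equation}
This is a variant of the inequality $(1-q^{j+1})/((1-q^2)(1-q^3))\ge0$ of Chan and Mao \cite{CM}, which is also used in \cite{JZ}. We note further that
\begin{equation}\label{kappa}
0\le\frac{\kappa}{1-q}\le\frac1{1-q}.
\end{equation}
Finally, let
\[
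L_c:=\frac1{(q^{c+1})_c}=\frac1{(-q)_c\,(q;q^2)_c},
\]
which generates the partitions with parts in $\{c+1,\dots,2c\}$.

\begin{lemma}\label{Llemma}
For $c\ge2$, the following hold.
\begin{enumerate}
\item[(i)] We have $(1-q)(L_c-1)\le q^{c+1}L_c$.
\item[(ii)] We have $L_c\succeq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The series $L_c-1-q^{c+1}L_c$ generates the non-empty partitions with parts in $\{c+2,\dots,2c\}$. Lowering one smallest part by $1$ is injective, so this series is at most $q(L_c-1)$.

(ii) If $A,B\ge0$ and $A,B\succeq1$, then $AB\succeq B\succeq1$. We may therefore split $\{c+1,\dots,2c\}$ into blocks of two or three consecutive integers and treat one block. With $x$ a positive power of $q$,
\begin{align*}
\frac1{(x)_2}-1&=\sum_{j\ge1}x^j(1+q+\dots+q^j),\\
\frac1{(x)_3}-1&=\frac1{1-x^2q^2}\left(x^2q^2+\sum_{j\ge1}x^j(1+q+\dots+q^{2j})\right).
\end{align*}
In the second line we combine $x^2q^2$ with the term $j=2$, and note that $1+q+2q^2+q^3+q^4\succeq0$. All other terms are covered by \eqref{string}.
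\end{proof}

\section{A family of finite products}

For $c\ge1$ define
\[
Q(x_1,\dots,x_c):=\prod_{j=1}^cH(x_j)\prod_{j=2}^c(1-x_{j-1}x_j),
\]
and set
\[
Q_c:=Q(q,q^2,\dots,q^c),\qquad Q_c^*:=Q(q,q^3,\dots,q^{2c-1}).
\]
Since $Q$ is unchanged when its variables are reversed, Lemma \ref{transfer} can be applied starting from either end. We also put $S_1:=Q_1$ and, for $c\ge2$,
\begin{equation}\label{Sdef}
S_c:=Q_c-(1+q^c)(1-q^{2c-1})Q_{c-1}=q^c(y-q^c)Q_c.
\end{equation}
The last equality holds because $(1-yq^c+q^{2c})H(q^c)=1+q^c$.

\begin{lemma}\label{rewrite}
For $c\ge1$ we have $\Pi_c=(1-q)L_cQ_c$. Moreover,
\begin{align*}
U&=1+\sum_{c\ge1}q^cL_cS_c,&W&=1+\frac1{1+q}\sum_{c\ge1}q^{2c}L_cS_c,\\
V&=1+qQ_1+\sum_{c\ge2}q^c(Q_c-Q_{c-1}),&\mathcal V&=\sum_{c\ge1}\frac{q^{2c-1}(1-q^{2c-1})\,Q_c^*}{(1-q^{4c-2})(q^2;q^2)_{c-1}}.
\end{align*}
\end{lemma}

\begin{proof}
By definition $Q_c=(-q)_c(q^3;q^2)_{c-1}\Pi_c$, which is the first claim. For $c\ge2$ we have $L_{c-1}=(1+q^c)(1-q^{2c-1})L_c$, and hence $L_cQ_c-L_{c-1}Q_{c-1}=L_cS_c$. The formulas for $U$, $W$, and $V$ now follow from \eqref{U}--\eqref{V} by partial summation. The formula for $\mathcal V$ follows from \eqref{Nu} and
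\[
Q_c^*=\frac{(-q;q^2)_c\,(q^4;q^4)_{c-1}}{(\zeta q;q^2)_c(\zeta^{-1}q;q^2)_c}.\qedhere
\]
\end{proof}

Let $g_{c,h}$ be the $q^c$-coordinates of $Q_c$, and for $c\ge2$ put $\sigma_{c,h}:=\sum_{i>h}q^{c(i-h)}g_{c-1,i}$. The case $m=0$ of Theorem \ref{main} involves the combinations
\begin{align*}
T_c&:=g_{c,1}-g_{c,0},\\
N_c&:=\br{Q_c}_1-\br{Q_c}_0=T_c+q^cg_{c,0},\\
Z_c&:=g_{c,2}-g_{c,1}+(1+q^3)g_{c,0}.
\end{align*}

\begin{lemma}\label{rec}
All $g_{c,h}$ are $\ge0$, and for $c\ge2$ we have
\begin{align}
g_{c,0}&=g_{c-1,0}+\sigma_{c,0},\label{grec}\\
T_c&=N_{c-1}+q^{2c-1}g_{c-1,0}+\sigma_{c,1},\label{Trec}\\
Z_c&=Z_{c-1}+\left(q^{c-1}+q^{2c-1}\right)N_{c-1}+\sigma_{c,2}+q^3\sigma_{c,0}.\label{Zrec}
\end{align}
In particular, $N_c\ge T_c\ge N_{c-1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{transfer} with $A=Q_{c-1}$, $a=q^{c-1}$, and $b=q^c$. This gives \eqref{grec}, and non-negativity follows by induction from \eqref{tr1}. The identities \eqref{Trec} and \eqref{Zrec} follow from \eqref{grec} and the cases $h=1,2$ of \eqref{tr2}.
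\end{proof}

We record the first values. Lemma \ref{transfer} gives $g_{2,0}=1$ and $g_{2,h}=(1+q^2)q^h$ for $h\ge1$. Therefore
\[
T_2=-1+q+q^3,\qquad N_2=-1+q+q^2+q^3,\qquad Z_2=1-q+q^2+q^4.
\]
A second application gives $g_{3,0}=\phi:=1+q^4/(1-q^2)$ and, for $h\ge1$,
\begin{equation}\label{g3}
\begin{aligned}
g_{3,h}&=(1+q^3)\left(q^{2h}+(1+q^2)\frac{q^h-q^{2h}}{1-q}+\frac{q^{h+4}}{1-q^2}\right)\\
&=\frac{q^h}{1-q}\left(1+q^2+q^3+q^4+q^6-q^{h+1}(1+q)(1+q^3)\right).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{values}
\begin{aligned}
\phi&=(1,0,0,0,\overline{1,0}),&T_3&=(-1,1,1,1,0,2,\overline{0,1}),\\
g_{3,1}&=(0,1,1,1,1,2,\overline1),&N_3&=(-1,1,1,\overline{2,0}),\\
g_{3,2}&=(0,0,1,1,2,2,2,2,2,\overline1),\qquad&Z_3&=(1,-1,0,1,2,0,2,2,2,\overline1).
\end{aligned}
\end{equation}

\section{Monotonicity along diagonals}

\begin{proof}[Proof of Theorem \ref{diag}]
Let $A$ be one of $U-1$, $W-1$, $V-1$, and $\mathcal V$. The number $d_f(m+1,n+1)-d_f(m,n)$ is the coefficient of $q^{n+1}$ in the $q$-coordinate of index $m+1$ of $A$. So we must show that the $q$-coordinates of positive index are $\ge0$. We do this for each summand in Lemma \ref{rewrite}. The summands with $c=1$ are multiples of $H(q)$ by series in $q$ and contribute nothing. Let $c\ge2$.

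We start with $U$ and $W$. By \eqref{Sdef},
\[
S_c=\bigl(H(q^c)-1-q^c\bigr)\prod_{j=1}^{c-1}(1-q^{2j+1})H(q^j).
\]
The first factor has $q^c$-coordinates $-q^c,\ q^c(1+q^c),\ 0,\ 0,\dots$. For $a=q^c$, its $a$-coordinates therefore satisfy
\begin{equation}\label{inv}
g_0\ge-q^c,\qquad g_1\ge q^c(1+a),\qquad g_h\ge0\quad(h\ge2).
\end{equation}
If \eqref{inv} holds in Lemma \ref{transfer}, then $g_0'\ge g_0$ and
\[
\frac{g_h'}{1+b}\ge a^{h-1}(ag_0+g_1)\ge q^ca^{h-1}\qquad(h\ge1).
\]
Hence the $g_h'$ satisfy \eqref{inv} with $b$ in place of $a$. We insert the factors in the order $j=c-1,\dots,1$. In the last step $b=q$, so every $q$-coordinate of positive index of $S_c$ is $1+q$ times a series $\ge0$. This settles both $U$ and $W$.

For $V$, we write
\[
Q_c-Q_{c-1}=\bigl(Q(q^c,q^{c-1})-H(q^{c-1})\bigr)\prod_{j=1}^{c-2}(1-q^{2j+1})H(q^j).
\]
By Lemma \ref{transfer}, the $q^{c-1}$-coordinates of the first factor are $0$ for $h=0$ and $(1+q^{c-1})q^{ch}$ for $h\ge1$. The coordinates remain non-negative as the other factors are inserted.

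For $\mathcal V$, we apply Lemma \ref{transfer} to $Q_c^*=Q(q^{2c-1},\dots,q^3,q)$. Each $q$-coordinate of positive index is again $1+q$ times a series $\ge0$. It remains to note that $(q^2;q^2)_{c-1}$ contains the factor $1-q^2$ and that $(1+q)(1-q^{2c-1})/(1-q^2)\ge0$.

Finally, \eqref{U}--\eqref{Nu} show that $(1-\zeta q)A$ contains only monomials $\zeta^mq^n$ with $n\ge2m$. Thus $f(m+1,n+1)=f(m,n)$ for $1\le n\le2m$, which gives the statement on equality.
\end{proof}

In other words, for fixed $k\ge1$ the number $d_f(m,m+k)$ is non-decreasing in $m$, and it is constant for $m\ge k$. To prove Theorem \ref{main}, it therefore suffices to show that $d_f(0,k)>0$ beyond an explicit point, and to list $d_f(m,m+k)$ for each remaining $k$ until it becomes positive or $m$ reaches $k$. We do so in Sections 6--9, writing
\[
D_f:=\sum_{n\ge1}d_f(0,n)q^n.
\]

\begin{proof}[Proof of Corollary \ref{cor}]
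Let $n\ge j+k_f$. By Theorem \ref{main}, both $d_f(j,n)$ and $d_f(j+1,n)$ are positive. This gives \eqref{BKineq} for $m=j+1$ and $m=j+2$, so it suffices to know that $f(m,n)\ge f(m+2,n)$ for all $m\ge0$. For $v$ this follows from Theorem \ref{main}. For $u$, $w$, and $\nu$ it follows from \eqref{U}, \eqref{W}, \eqref{Nu}, and a known fact (\cite[Section 3]{Zhou1}, \cite[Theorem 1.10]{QZ}): for any set $I$ of positive integers and any $m\ge0$, the coefficient of $\zeta^mq^n$ in $\prod_{i\in I}(1-\zeta q^i)^{-1}(1-\zeta^{-1}q^i)^{-1}$ is at least that of $\zeta^{m+2}q^n$. The constants are optimal because $d_f(0,k_f-1)\le0$.
\end{proof}

\section{Inequalities for $u(m,n)$}

We need the following lemma, which is proved at the end of the section.

\begin{lemma}\label{ulemma}
For $n\ge14$, we have $d_u(0,n)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} for $u$]
Combine Theorem \ref{diag} and Lemma \ref{ulemma} with the following values of $d_u(m,m+k)$.
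\[
\begin{array}{c|rrrrrrrrrrrrr}
k&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
m=0&1&0&1&-1&2&-1&2&0&4&-1&7&1&10\\
m=1&1&0&2&0&3&1&5&2&9&6\\
m=2&1&0&2&1
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{ulemma}]
By \eqref{Sdef} and \eqref{ymult}, we have $\br{S_c}_0=q^cT_c$ for $c\ge2$. Lemma \ref{rewrite} then gives
\[
D_u=\frac q{1-q^2}+\sum_{c\ge2}q^{2c}L_cT_c.
\]
Lemma \ref{Llemma} (i) implies that
\begin{equation}\label{ubasic}
(-1+q+q^{c+1})L_c\ge-1.
\end{equation}
In particular, $L_2T_2\ge-1$. Next, a partition with parts in $\{4,5,6\}$ is empty, or equals $(4)$, or contains a $5$, a $6$, or two $4$s. As $q^4L_3\le L_3$ and $q^5L_3\le L_3$, we get
\[
L_3\le1+q^4+(q^5+q^6+q^8)L_3\le1+q^4+(q+q^2+q^3)L_3.
\]
Hence $L_3T_3\ge-1-q^4$ by \eqref{values}. For $c\ge4$, Lemma \ref{rec} and \eqref{values} give
\[
T_c\ge T_4\ge N_3+q^4g_{3,2}\ge-1+q+q^2+\frac{q^5}{1-q},
\]
so that $L_cT_c\ge-1+q^2+q^{c+2}/(1-q)$ by \eqref{ubasic}. Since $\sum_{c\ge4}q^{2c}(-1+q^2)=-q^8$, we conclude that
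\[
D_u\ge-q^4-q^6-q^8-q^{10}+\frac{q^{14}}{1-q}.\qedhere
\]
\end{proof}

\section{Inequalities for $w(m,n)$}

This case is more delicate, since the factor $1/(1+q)$ in Lemma \ref{rewrite} makes $d_w(0,n)$ oscillate. We show that $d_w(0,n)$ eventually increases in each residue class modulo $6$. The argument rests on three lemmas, whose proofs close the section. The first is an identity.

\begin{lemma}\label{w1}
We have
\[
(1-q^6)D_w=\kappa\left(q^2+q^4-q^5+\sum_{c\ge2}q^{4c}L_cZ_c\right).
\]
\end{lemma}

The second lemma deals with the factors $L_c$.

\begin{lemma}\label{w2}
We have
\[
\kappa L_2Z_2\ge-2q-q^3-q^7,\qquad\kappa L_3Z_3\ge-2q-2q^5+\frac{q^{11}L_3}{1-q},
\]
and, for $c\ge4$,
\[
\kappa L_cZ_c\ge\kappa Z_c-\frac{q^{c+2}}{1-q}.
\]
\end{lemma}

The third bounds what is left. Here $\delta$ is the Kronecker symbol.

\begin{lemma}\label{w3}
We have $\kappa Z_4\ge-2q-q^3-2q^5-q^7$ and, for $c\ge5$,
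\[
\kappa(Z_c-Z_{c-1})\ge-\left(q^{c-1}+q^{2c-1}\right)\left(1+q^2+\delta_{c,6}\,q^6\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} for $w$]
By partial summation and Lemma \ref{w3},
\begin{align*}
\kappa\sum_{c\ge4}q^{4c}Z_c&=\frac\kappa{1-q^4}\left(q^{16}Z_4+\sum_{c\ge5}q^{4c}(Z_c-Z_{c-1})\right)\\
&\ge-\frac{P}{1-q^4}-\frac{q^{24}}{(1-q^2)(1-q^5)}-\frac{q^{29}}{(1-q^2)(1-q^6)},
\end{align*}
where $P:=2q^{17}+q^{19}+2q^{21}+q^{23}+q^{35}+q^{41}$. Let $n\ge37$. By Lemmas \ref{w1} and \ref{w2}, the difference $d_w(0,n)-d_w(0,n-6)$ is at least the coefficient of $q^n$ in
\[
\frac{q^{23}L_3}{1-q}-\frac{q^{22}}{(1-q)(1-q^5)}-\frac{P}{1-q^4}-\frac{q^{24}}{(1-q^2)(1-q^5)}-\frac{q^{29}}{(1-q^2)(1-q^6)}.
\]
The coefficients of $L_3$ up to $q^{14}$ are $1,0,0,0,1,1,1,0,1,1,2,1,2,1,2$. Their sum is $14$, and all later coefficients are positive. So the first term contributes at least $n-23$, and
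\begin{align*}
d_w(0,n)-d_w(0,n-6)&\ge n-23-\left(1+\tfrac{n-22}5\right)-5-\left(1+\tfrac{n-24}{10}\right)-\left(1+\tfrac{n-29}6\right)\\
&=\tfrac{16n-581}{30}>0.
\end{align*}
The values of $d_w(0,n)$ for $n=2,4,\dots,36$ are
\[
1,\,2,\,2,\,2,\,5,\,4,\,7,\,11,\,14,\,20,\,31,\,41,\,62,\,91,\,130,\,189,\,285,\,408,
\]
and those for $n=25,27,\dots,35$ are $2,7,21,54,90,164$. Hence $d_w(0,k)>0$ for all even $k\ge2$ and all $k\ge24$. For the remaining $k$, the values of $d_w(m,m+k)$ are as follows.
\[
\begin{array}{c|rrrrrrrrrrrr}
k&1&3&5&7&9&11&13&15&17&19&21&23\\ \hline
m=0&0&-1&-2&-1&-3&-3&-3&-4&-7&-3&-7&-4\\
m=1&0&-1&-1&-1&-2&-1&-1&0&3&8&18&35\\
m=2&0&-1&-1&-1&0&-1&3&5\\
m=3&0&-1&-1&0&0&1\\
m=4&0&-1&-1&0&0\\
m=5,6,7&0&-1&-1&0&1
\end{array}
\]
Theorem \ref{diag} completes the proof.
\end{proof}

We now prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{w1}]
Put $G(z):=\sum_{c\ge1}z^c\Pi_c$, so that $D_w=\br{G(q^2)}_0$. From $\Pi_c-\Pi_{c-1}=(yq^c-q^{2c})\Pi_c$ we get
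\[
(1-z)G(z)=z+yG(zq)-G(zq^2).
\]
Using this for $z=q^2$ and $z=q^3$, we find that
\[
(1-q^2)(1-q^3)G(q^2)=q^2-q^5+yq^3+\sum_{c\ge1}q^{4c}\left(y^2-1+q^3-yq^c\right)\Pi_c.
\]
By \eqref{ymult}, we have $\br y_0=-1$ and $\br{(y^2-1+q^3-yq^c)Q_c}_0=Z_c$. Since $\Pi_c=(1-q)L_cQ_c$, it follows that
\[
(1+q)(1-q^3)D_w=q^2-\frac{q^5}{1-q}+\sum_{c\ge1}q^{4c}L_cZ_c.
\]
As $Z_1=1+q^3$, the term $c=1$ equals $q^4+q^6/(1-q)$. Multiplying by $\kappa$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{w2}]
For $c=2$, we compute
\[
\kappa L_2Z_2=\frac1{1-q^4}\left(1-2q+3q^2-q^3+\frac{2q^5}{1-q^3}\right)\ge\frac{-2q+2q^5-q^3+q^{11}}{1-q^4}=-2q-q^3-q^7.
\]

For $c=3$, \eqref{values} gives $\kappa Z_3=(1,-2,2,0,1,-1,4,0,2,1,2,\overline1)$, that is,
\[
\kappa Z_3=-(2q+2q^5)(1-q^4-q^5-q^6)+(1-q^5)(1+2q^2+q^4+2q^6)+2q^8+\frac{q^{11}}{1-q}.
\]
We multiply by $L_3$ and use \eqref{cover} together with $(1-q^5)L_3\ge0$.

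Now let $c\ge4$. By Lemma \ref{rec}, we have $N_j\ge N_2\ge-1+q+q^2$ for $j\ge2$. Hence \eqref{Zrec} yields
\[
Z_c\ge Z_3+\sum_{j=4}^c\left(q^{j-1}(-1+q+q^2)+q^{2j-1}(-1+q^2)\right)\ge Z_3-q^3+q^5-q^7\ge-q+\frac{q^5}{1-q}.
\]
Thus $Y_c:=Z_c+q-q^{c+2}/(1-q)\ge0$. We have
\[
L_cZ_c=Y_c-q+Y_c(L_c-1)+\frac q{1-q}\left(q^{c+1}L_c-(1-q)(L_c-1)\right).
\]
The last two terms are $\succeq0$ by Lemma \ref{Llemma} and \eqref{kappa}. Therefore $L_cZ_c\succeq Z_c-q^{c+2}/(1-q)$, and the upper bound in \eqref{kappa} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{w3}]
We first claim that for $c\ge3$,
\begin{equation}\label{claim}
g_{c,0}\succeq\phi,\qquad\kappa g_{c,1}\ge q^{c+1}\phi,\qquad g_{c,h}\succeq0\quad(h\ge1).
\end{equation}
By \eqref{values}, we have $\kappa g_{3,1}=(0,1,0,1,1,2,0,2,\overline1)\ge q^4\phi$. By \eqref{g3},
\begin{equation}\label{shift}
g_{3,h+1}-qg_{3,h}=q^{2h+2}(1+q)(1+q^3)\succeq0\qquad(h\ge1).
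\end{equation}
So \eqref{claim} holds for $c=3$. Assume it for some $c\ge3$. Then all $\sigma_{c+1,h}$ are $\succeq0$, and hence $g_{c+1,0}\succeq g_{c,0}$. For $h\ge1$, formula \eqref{tr1} gives
\[
\kappa g_{c+1,h}\ge(1+q^{c+1})\,q^{c(h-1)}\left(q^c\kappa\phi+q^{c+1}\phi\right)=(1+q^{c+1})(1+q^2)\,q^{ch}\phi.
\]
The right-hand side is $\ge0$, and for $h=1$ it is $\ge q^{c+2}\phi$. This proves \eqref{claim}. In particular, $\sigma_{c,h}\succeq0$ for $c\ge4$, and dropping terms from these sums gives a lower bound with respect to $\succeq$.

By \eqref{Zrec}, \eqref{shift}, and \eqref{values},
\begin{align*}
Z_4&\succeq Z_3+(q^3+q^7)N_3+q^7g_{3,1}+(q^5+q^{11})g_{3,2}\\
&=(1,-1,0,0,3,1,4,2,7,5,8,4,9,5,8,5,9,5,9,5,\overline{8,4}).
\end{align*}
After multiplication by $\kappa$, the only negative terms on the right are $-2q-q^3-2q^5-q^7$. This is the first assertion.

Next, for $c\ge4$,
\[
g_{c,0}\succeq g_{4,0}\succeq\phi+q^4g_{3,1}=(1,0,0,0,1,1,2,1,2,2,\overline{2,1})\succeq1.
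\]
Since $N_c=T_c+q^cg_{c,0}$, we obtain from \eqref{Trec} that
\begin{align*}
N_4&\succeq N_3+(q^4+q^7)\phi+q^4g_{3,2}+q^8g_{3,1}\\
&=(-1,1,1,2,1,2,1,4,3,5,4,6,4,6,\overline{3,5}),
\end{align*}
and that $N_c\succeq N_{c-1}+q^{2c-1}+q^c$ for $c\ge5$. The first of these bounds gives $\kappa N_4\ge-1-q^2+q^9/(1-q)$. As $\kappa q^{2j-1}\ge-q^{2j}$, it follows with \eqref{string} that for $c\ge4$
\[
\kappa N_c\ge-1-q^2+\frac{q^9}{1-q}-\sum_{j=5}^cq^{2j}+\kappa\sum_{j=5}^cq^j\ge-1-q^2-\delta_{c,5}\,q^6.
\]
Inserting this into \eqref{Zrec} proves the second assertion.
\end{proof}

\section{Inequalities for $v(m,n)$}

Here there is no cancellation to control.

\begin{proof}[Proof of Theorem \ref{main} for $v$]
By Lemmas \ref{rewrite} and \ref{rec},
\[
D_v=q+\sum_{c\ge2}q^c\sigma_{c,0}\ge q^8g_{3,1}\ge\frac{q^9}{1-q}.
\]
Thus $d_v(0,k)>0$ for $k\ge9$. The claim follows from Theorem \ref{diag} and these values of $d_v(m,m+k)$.
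\[
\begin{array}{c|rrrrrrrr}
k&1&2&3&4&5&6&7&8\\ \hline
m=0&1&0&0&0&0&0&1&0\\
m=1&1&0&1&1&1&1&3&2\\
m=2&1&0
\end{array}
\]
\end{proof}

\section{Inequalities for $\nu(m,n)$}

For odd-even sequences the two parities of $n$ behave differently. We again postpone the proof of the lemma that we need.

\begin{lemma}\label{nulemma}
We have $d_\nu(0,n)>0$ for all odd $n\ge1$ and all even $n\ge32$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} for $\nu$]
For $k=24,26,28,30$ we have $d_\nu(0,k)=7,22,51,98$, respectively. For smaller even $k$, the values of $d_\nu(m,m+k)$ are as follows.
\[
\begin{array}{c|rrrrrrrrrrr}
k&2&4&6&8&10&12&14&16&18&20&22\\ \hline
m=0&-1&-1&-2&-2&-3&-4&-5&-5&-6&-5&-1\\
m=1&-1&-1&-1&-1&0&3&6&15&30&54&96\\
m=2&-1&-1&-1&0&1\\
3\le m\le8&-1&-1&-1&0
\end{array}
\]
Now apply Theorem \ref{diag} and Lemma \ref{nulemma}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nulemma}]
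Write $p:=q^2$, $x_j:=q^{2j-1}$, and $\gamma_c:=\br{Q_c^*}_0$. We apply Lemma \ref{transfer} to the variables in the order $x_1,x_2,\dots$. For $j\ge2$, each $x_j$-coordinate of positive index of $Q_j^*$ is $1+x_j$ times a series $\ge0$. Therefore
\[
\gamma_c=1+\sum_{j=2}^{c-1}(1+x_j)\rho_j
\]
with series $\rho_j\ge0$. The $x_2$-coordinate of index $h\ge1$ of $Q_2^*$ is $(1+q^3)q^h$, and the $x_3$-coordinate of index $1$ of $Q_3^*$ is $(1+q^5)\left(q^3+(q+q^4)/(1-q^6)\right)$. Hence
\begin{equation}\label{rho}
\rho_2=\frac{q^6}{1-p^3},\qquad\rho_3\ge\frac{q^8+q^{11}}{1-p^3}.
\end{equation}

Let $E_c$ and $O_c$ be the even and the odd part of $(1-x_c)\gamma_c/(1-p)$ as a series in $q$. By Lemma \ref{rewrite},
\begin{equation}\label{Dnu}
D_\nu=\frac q{1+q}+\sum_{c\ge2}\frac{x_c(E_c+O_c)}{(1-p^{2c-1})(p^2;p)_{c-2}}.
\end{equation}
For $2\le j<c$, we have
\begin{equation}\label{parity}
\frac{(1-x_c)(1+x_j)}{1-p}=\frac{1-p^{c+j-1}}{1-p}+x_j\frac{1-p^{c-j}}{1-p}\ge0.
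\end{equation}
It follows that $E_c\ge0$ and $O_c\ge-x_c/(1-p)$. The first inequality shows that the odd part of $D_\nu$ is at least $q/(1-q^2)$, which settles odd $n$.

For $c\ge4$, we keep the terms $j=2,3$ of $\gamma_c$. By \eqref{rho} and \eqref{parity},
\[
O_c\ge-\frac{x_c}{1-p}+\frac{q^9(1+p)}{1-p^3}+\frac{q^{13}+q^{11}(1+p+p^2)}{1-p^3}=\frac{-x_c+q^9+q^{11}}{1-p}.
\]
So the even part of the summand $c=4$ in \eqref{Dnu} is at least
\[
\frac{p^7(-1+p^2+p^3+p^7)}{(1-p^2)(1-p^3)(1-p^7)}\ge-p^7,
\]
by \eqref{cover}. For $c\ge5$ we have $O_c\ge q^{11}/(1-p)$, and the even part of the summand is at least $p^{c+5}/(p;p)_3$. Using $O_c\ge-x_c/(1-p)$ for $c=2,3$, we arrive at
\[
\sum_{t\ge1}d_\nu(0,2t)p^t\ge-p^7+\frac{B}{1-p},\qquad B:=\frac{p^{10}}{(p;p)_3}-p-\frac{p^3}{1-p^3}-\frac{p^5}{(1-p^2)(1-p^5)}.
\]
The coefficients of $B$ up to $p^{16}$ add up to $23-1-5-11=6$. For $t\ge17$, the coefficient of $p^t$ in $B$ is at least
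\[
\frac{t-10}2-1-\left(1+\frac{t-5}{10}\right)>0.
\]
Hence $d_\nu(0,2t)\ge6$ for all $t\ge16$.
\end{proof}

\end{document}
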